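\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{\mathbb R}
\newcommand{\Sm}{\mathbb S}
\newcommand{\calL}{\mathcal L}
\newcommand{\calC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title{Radiative transfer with long-range interactions:\\
an elementary proof of regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note concerns the radiative transfer equation with a non-integrable
collision kernel on the unit sphere. Gomez, Pinaud and Ryzhik proved that every
square integrable initial condition gives rise to a unique weak solution, and
that this solution is smooth in all variables for positive times. We give a
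short and self-contained proof of their theorem under the same hypotheses. After
a Fourier transform in time and space, the theorem reduces to one resolvent
bound on the sphere, which follows from two inner products and H\"older's
inequality. No hypoelliptic estimate or averaging lemma is quoted.
\end{abstract}

\section{Introduction}
We consider the Cauchy problem
\begin{equation}\label{rte}
\left\{
\begin{array}{l}
\displaystyle \partial_t f+k\cdot\nabla_x f=\calL f,
\qquad (t,x,k)\in(0,\infty)\times\Rm^{d+1}\times\Sm^d,\\[1mm]
\displaystyle f(0,\cdot,\cdot)=f^0\in L^2(\Rm^{d+1}\times\Sm^d),\\[1mm]
\displaystyle \calL f(k)=\mathrm{p.v.}\int_{\Sm^d}F(k\cdot p)
\big(f(p)-f(k)\big)\,d\sigma(p),
\end{array}\right.
\end{equation}
where $d\geq1$ and $\sigma$ is the surface measure of the unit sphere
$\Sm^d\subset\Rm^{d+1}$. It models the energy of high frequency waves in a
random medium. When the correlations of the medium decay slowly, the kernel
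$F(s)$ blows up like $(1-s)^{-\beta-d/2}$ at $s=1$, with $\beta\in(0,1)$, and
$\calL$ acts as a fractional diffusion in $k$. Gomez, Pinaud and Ryzhik
\cite[Theorem 3.1]{GPR} showed that this diffusion makes $f$ smooth in all of
$(t,x,k)$. Our purpose is to simplify the proof of that theorem. The two
asymptotic regimes also studied in \cite{GPR} are not considered here.

The proof in \cite{GPR} rests on a transfer of regularity from $k$ to $(t,x)$.
This is the subject of a separate article \cite{GPRhypo}, which adapts the
method of Bouchut \cite{Bouchut} by means of averaging lemmas on the sphere. The
proof also uses the explicit spectrum of a hypersingular integral, a
regularization of the kernel for existence, a mollified adjoint problem for
uniqueness, and holomorphic semigroups for the regularity in $k$. Alonso and Sun
\cite{AS} independently obtained smoothness for $L^1$ data and a narrower class
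of kernels, using the stereographic projection and averaging lemmas. Related
results hold in a half-space \cite{AC} and for the stationary equation
\cite{BP}. For Euclidean velocities, transfer of regularity can be deduced from
uncertainty inequalities \cite{AMUXY}, and Auscher \cite{Auscher} recently gave
a very short proof of this kind. It relies on a Fourier transform in the
velocity, and so does not apply directly to the sphere.

Our argument goes as follows. Let $u_m$ be the Fourier transform in $(t,x)$ of
$t^me^{-t}f/m!$, with dual variable $\zeta=(\tau,\xi)$. For fixed $\zeta$,
equation \eqref{rte} becomes the recursion
\[
(A+iw)u_m=u_{m-1},\qquad A=1-\calL,\qquad w(k)=\tau+k\cdot\xi .
\]
Taking the inner product with $u_m$ bounds $u_m$ in $H^\beta(\Sm^d)$. This gives
uniqueness, and shows that $u_m$ has little mass on the thin set where
$|w|\leq|\zeta|^{3/4}$. Taking the inner product with $wu_m$ shows that $u_m$ is
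small off that set. Each step of the recursion therefore gains a fixed power of
$|\zeta|$. The regularity in $k$ is then read from the same recursion, written
as $Au_m=u_{m-1}-iwu_m$.

The note has three more sections. Section \ref{prelim} contains the notation,
the classical facts that we use and the hypotheses on $F$. The theorem is stated
in Section \ref{res} and proved in Section \ref{proof}.

The individual devices are known, and what we contribute is the short route they
provide to the theorem. Splitting the velocities according to the size of
$\tau+k\cdot\xi$ goes back to Golse, Lions, Perthame and Sentis \cite{GLPS}.
Closest to our Proposition \ref{resolvent} are the resolvent bounds for shear
flows, which are proved with a multiplier depending on the transport symbol and
a separate treatment of its level sets. See \cite{Wei,CZG}, and \cite{He,NSW}
for fractional diffusion on the circle; it is noted in \cite{He} that such
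bounds give regularity in $x$. Trading powers of $t$ for powers of the resolvent
is standard in semigroup theory \cite{Pazy}. Existence by duality is in the
spirit of J.-L.~Lions \cite{Lions}, whose method is applied to the stationary
problem in \cite{BP}. Finally, we follow \cite{GPR} in treating $(t,x)$ before
$k$.

\section{Preliminaries}\label{prelim}

\paragraph{Notation.} We set $X=L^2(\Rm^{d+1}\times\Sm^d)$ and write
$\langle\cdot,\cdot\rangle$ for the Hermitian product of $L^2(\Sm^d)$. Let
$\Pi_n$ be the orthogonal projection on the spherical harmonics of degree $n$.
For $\theta\geq0$, the Sobolev space $H^\theta=H^\theta(\Sm^d)$ has the norm
\[
\|u\|_\theta^2=\sum_{n\geq0}(1+n)^{2\theta}\|\Pi_nu\|_{L^2(\Sm^d)}^2,
\]
so that $\|\cdot\|_0$ is the norm of $L^2(\Sm^d)$. For any $k\in\Sm^d$, the image
of $\sigma$ under $p\mapsto k\cdot p$ is the measure
\[
d\nu(s)=\sigma(\Sm^{d-1})(1-s^2)^{\frac{d-2}{2}}\,ds\quad\text{on }(-1,1),
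\qquad\text{with }\sigma(\Sm^0)=2 .
\]
The letters $c$ and $C$ denote positive constants that depend only on $d$, on
$F$ and on their subscripts.

\paragraph{Classical facts.} Besides basic Fourier and functional analysis, we
use three textbook results.
\begin{itemize}
\item[(a)] \emph{Sobolev spaces} \cite[Chapters 4 and 13]{Taylor}.
Multiplication by a smooth function is bounded on $H^\theta$, and
$\bigcap_\theta H^\theta=\calC^\infty(\Sm^d)$. The space $H^\theta$ embeds
continuously in $\calC^l(\Sm^d)$ if $\theta>l+d/2$, and in $L^q(\Sm^d)$ if
$2\leq q<\infty$ and $1/2-1/q<\theta/d$.
\item[(b)] \emph{The Funk--Hecke formula} \cite[Chapter 2]{AH}. If
$G\in L^1(\nu)$ and $Y$ is a spherical harmonic of degree $n$, then
\[
\int_{\Sm^d}G(k\cdot p)Y(p)\,d\sigma(p)=Y(k)\int_{-1}^1GP_n\,d\nu .
\]
Here $P_n$ is the normalized Gegenbauer polynomial of degree $n$ (the Chebyshev
polynomial if $d=1$). It satisfies $|P_n|\leq P_n(1)=1$ on $[-1,1]$ and
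$P_n'(1)=n(n+d-1)/d$.
\item[(c)] \emph{Markov's inequality} \cite[Section 5.1]{BE}. A polynomial $P$
of degree at most $n$ satisfies $\max_{[-1,1]}|P'|\leq n^2\max_{[-1,1]}|P|$.
\end{itemize}

\paragraph{The collision kernel.} The hypotheses are those of \cite{GPR}: for
some $\beta\in(0,1)$ and $a_1\in(0,\infty)$,
\begin{equation}\label{hyp}
F\geq0,\qquad \int_{-1}^{\delta}F\,d\nu<\infty\quad\forall\delta\in(-1,1),\qquad
\lim_{s\to1}(1-s)^{\beta+\frac d2}F(s)=a_1 .
\end{equation}
In the variable $r=1-s\in(0,2)$, write $F\,d\nu=\rho(r)\,dr$. Then $\rho\geq0$,
and there is $r_0\in(0,1)$ such that
\begin{equation}\label{rho}
c\,r^{-1-\beta}\leq\rho(r)\leq C\,r^{-1-\beta}\quad\text{on }(0,r_0),
\qquad\rho\in L^1((r_0,2)).
\end{equation}
The principal value in \eqref{rte} is the limit as $\eta\to0^+$ of the integral
over $\{p:1-k\cdot p>\eta\}$. Lemma \ref{eigen} shows that it exists for smooth
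functions.

\section{Main result}\label{res}
Let $B=\partial_t+k\cdot\nabla_x+\calL$. As in \cite{GPR}, a weak solution of
\eqref{rte} is a function $f\in L^\infty((0,\infty),X)$ such that
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_{\Rm^{d+1}}\!\int_{\Sm^d}f\,B\varphi\;d\sigma\,dx\,dt
=-\int_{\Rm^{d+1}}\!\int_{\Sm^d}f^0\,\varphi(0,\cdot,\cdot)\,d\sigma\,dx
\end{equation}
for every smooth $\varphi$ with compact support in
$[0,\infty)\times\Rm^{d+1}\times\Sm^d$.

\begin{theorem}[Regularity, {\cite[Theorem 3.1]{GPR}}]\label{main}
Let $d\geq1$ and assume \eqref{hyp}. For every
$f^0\in L^2(\Rm^{d+1}\times\Sm^d)$, problem \eqref{rte} has exactly one weak
solution $f$, and
\[
f\in\calC^\infty((0,\infty)\times\Rm^{d+1}\times\Sm^d).
\]
\end{theorem}

The proof uses the limit in \eqref{hyp} only through the two-sided bound
\eqref{rho}. It also bounds all the derivatives of $f$ in terms of $\|f^0\|_X$,
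see \eqref{final}, and it gives hypoellipticity locally in $(t,x)$, see Remark
\ref{local}. The gain of regularity at each iteration is smaller than the one
provided by \cite{GPRhypo}, but any positive gain is enough for the theorem.

\section{Proof of Theorem \ref{main}}\label{proof}
We first diagonalize $\calL$. We then construct a solution and derive the
recursion, from which we obtain uniqueness, the regularity in $(t,x)$, and the
regularity in $k$.

\subsection{Step 0: Eigenvalues of the operator $\calL$}

\begin{lemma}\label{eigen}
There are numbers $\mu_n\geq0$ such that
$\calL\varphi=-\sum_n\mu_n\Pi_n\varphi$ for all
$\varphi\in\calC^\infty(\Sm^d)$, and
\begin{equation}\label{mu}
c(1+n)^{2\beta}\leq1+\mu_n\leq C(1+n)^{2\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Set $\mu_n=\int_0^2(1-P_n(1-r))\rho(r)\,dr$. By (b) and (c), we have
$|P_n'|\leq n^2$ and $|P_n''|\leq n^4$ on $[-1,1]$, and $P_n'(1)\geq n^2/d$.
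Taylor's formula at $1$ gives
\[
0\leq1-P_n(1-r)\leq\min(2,n^2r),\qquad\text{and}\qquad
1-P_n(1-r)\geq\frac{n^2r}{2d}\quad\text{if }n^2r\leq\frac1d .
\]
With \eqref{rho}, the first bound yields
\[
\mu_n\leq C+C\int_0^\infty\min(2,n^2r)\,r^{-1-\beta}dr\leq C(1+n)^{2\beta}.
\]
When $dn^2r_0\geq1$, the second one yields
$\mu_n\geq cn^2\int_0^{1/(dn^2)}r^{-\beta}dr\geq cn^{2\beta}$. For the finitely
many other $n$ we use $\mu_n\geq0$, and \eqref{mu} follows.

By (b), the operator $\calL$ truncated to $\{1-k\cdot p>\eta\}$ multiplies
$\Pi_n\varphi$ by $-\mu_{n,\eta}$, where $\mu_{n,\eta}$ is the integral defining
$\mu_n$ restricted to $r>\eta$. As $\eta\to0$, $\mu_{n,\eta}$ increases to
$\mu_n$. By (a), $\max|\Pi_n\varphi|$ decays faster than any power of $n$, so
$\sum_n\mu_{n,\eta}\Pi_n\varphi$ converges uniformly to
$\sum_n\mu_n\Pi_n\varphi$.
\end{proof}

Thus $\calL$ is non-positive and continuous on $\calC^\infty(\Sm^d)$, and
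$1-\calL$ extends to the operator $A=\sum_n(1+\mu_n)\Pi_n$ from $H^{2\beta}$ to
$L^2(\Sm^d)$. For $u,v\in H^{2\beta}$ and $\theta\geq0$, \eqref{mu} gives
\begin{equation}\label{A}
\langle Au,u\rangle\geq c\|u\|_\beta^2,\qquad
|\langle Au,v\rangle|\leq C\|u\|_\beta\|v\|_\beta,\qquad
\|u\|_{\theta+2\beta}\leq C\|Au\|_\theta .
\end{equation}
In particular, $Au\in H^\theta$ implies $u\in H^{\theta+2\beta}$.

For $\zeta=(\tau,\xi)\in\Rm\times\Rm^{d+1}$, let $w(k)=\tau+k\cdot\xi$. Applying
(a) to the coordinates of $k$, we get
\begin{equation}\label{mult}
\|wu\|_\theta\leq C_\theta|\zeta|\,\|u\|_\theta .
\end{equation}
Since $w$ is real,
$\operatorname{Re}\langle(A+iw)u,u\rangle=\langle Au,u\rangle$, and therefore
\begin{equation}\label{energy}
\|u\|_\beta\leq C\|(A+iw)u\|_0,\qquad u\in H^{2\beta}.
\end{equation}

\subsection{Step 1: The Cauchy problem}

\begin{proposition}\label{cauchy}
Problem \eqref{rte} has a unique weak solution $f$, and
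$\|f\|_{L^\infty((0,\infty),X)}\leq\|f^0\|_X$. For $m\geq0$, let $u_m(\zeta)$ be
the Fourier transform in $(t,x)$ of
\[
g_m=\frac{t^me^{-t}}{m!}\,\mathbf 1_{t>0}\,f\in L^2(\Rm^{d+2},L^2(\Sm^d)),
\]
and let $u_{-1}(\zeta)=\widehat{f^0}(\xi)$ be the Fourier transform of $f^0$ in
$x$. Then, for almost every $\zeta$ and all $m\geq0$,
\begin{equation}\label{rec}
u_m(\zeta)\in H^{2\beta}\qquad\text{and}\qquad
(A+iw)u_m(\zeta)=u_{m-1}(\zeta).
\end{equation}
\end{proposition}

\begin{proof}
For existence we may assume that all functions are real. Let $\varphi$ be a test
function. Since $k\cdot\nabla_x$ is skew-symmetric and $\calL$ is non-positive,
$\frac12\frac{d}{dt}\|\varphi\|_X^2\geq-\|B\varphi\|_X\|\varphi\|_X$. Hence
$\frac d{dt}(\|\varphi\|_X^2+\eta)^{1/2}\geq-\|B\varphi\|_X$ for $\eta>0$.
Integrating and letting $\eta\to0$, we find
\[
\|\varphi(0)\|_X\leq\int_0^\infty\|B\varphi(t)\|_X\,dt .
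\]
So $B\varphi\mapsto-(f^0,\varphi(0))_X$ is a well-defined linear form, of norm
at most $\|f^0\|_X$, on a subspace of $L^1((0,\infty),X)$. By the Hahn--Banach
theorem it is represented by some $f\in L^\infty((0,\infty),X)$ of norm at most
$\|f^0\|_X$. This is \eqref{weak}.

Now let $f$ be any weak solution. In \eqref{weak}, take
$\varphi=t^me^{-t}\psi(t,x)Y(k)/m!$, where $\psi\in\calC_c^\infty(\Rm^{d+2})$
and $Y$ is a real spherical harmonic of degree $n$. With $g_{-1}=\delta_0(t)f^0$,
we obtain
\[
(\partial_t+1+\mu_n)\langle g_m,Y\rangle+\nabla_x\cdot\langle k\,g_m,Y\rangle
=\langle g_{m-1},Y\rangle
\]
in the sense of distributions on $\Rm^{d+2}$. All the terms are tempered, and the
Fourier transform gives
\[
(1+\mu_n)\langle u_m,Y\rangle=\langle u_{m-1}-iwu_m,Y\rangle
\qquad\text{for almost every }\zeta .
\]
Outside a single null set of $\zeta$, this holds for all $m$ and all $Y$ in an
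orthonormal basis, and $u_{m-1}-iwu_m\in L^2(\Sm^d)$. In view of \eqref{mu},
this proves \eqref{rec}.

Finally, if $f^0=0$, then \eqref{rec} and \eqref{energy} give $u_0=0$, that is,
$f=0$. Uniqueness follows by linearity.
\end{proof}

\subsection{Step 2: Gain of regularity in $(t,x)$}

\begin{proposition}\label{resolvent}
Let $\gamma=\beta/(16d)$. For all $\zeta\in\Rm^{d+2}$ and $u\in H^{2\beta}$,
\[
\|u\|_0\leq C(1+|\zeta|)^{-\gamma}\|(A+iw)u\|_0 .
\]
\end{proposition}

\begin{proof}
Let $h=(A+iw)u$. By \eqref{energy}, $\|u\|_\beta\leq C\|h\|_0$, so we may assume
that $|\zeta|\geq16$. Take the inner product of $iwu=h-Au$ with $wu$. By
\eqref{A} and \eqref{mult},
\begin{equation}\label{wu}
\|wu\|_0^2\leq C\big(\|h\|_0+\|u\|_\beta\big)\|wu\|_\beta
\leq C|\zeta|\,\|h\|_0^2 .
\end{equation}

Set $\eps=|\zeta|^{-1/4}\leq1/2$ and $E=\{k\in\Sm^d:|w(k)|\leq\eps|\zeta|\}$. If
$E$ is not empty, then $|\tau|\leq|\xi|+|\zeta|/2$, and so $|\xi|\geq|\zeta|/4$.
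On $E$, the number $k\cdot\xi/|\xi|$ is then confined to an interval of length
at most $8\eps$. The density of $\nu$ is at most $C(1-|s|)^{-1/2}$, and
therefore
\[
\sigma(E)\leq C\eps^{1/2}=C|\zeta|^{-1/8}.
\]

Define $q$ by $1/2-1/q=\beta/(2d)$, so that
$\|u\|_{L^q}\leq C\|u\|_\beta\leq C\|h\|_0$ by (a). Using H\"older's inequality
on $E$ and \eqref{wu} on its complement, we find
\[
\|u\|_0\leq\sigma(E)^{\frac{\beta}{2d}}\|u\|_{L^q}+\frac{\|wu\|_0}{\eps|\zeta|}
\leq C\big(|\zeta|^{-\gamma}+|\zeta|^{-1/4}\big)\|h\|_0 .
\]
Since $\gamma<1/4$, the proposition follows.
\end{proof}

\subsection{Step 3: Gain of regularity in $k$ and conclusion}
Fix $\zeta$ for which \eqref{rec} holds, and let $\Lambda=1+|\zeta|$. We claim
that
\begin{equation}\label{ind}
\|u_m\|_{2\beta j}\leq C_m\Lambda^{j-\gamma m}\|u_0\|_0
\qquad\text{for all integers }0\leq j\leq m .
\end{equation}
For $j=0$, apply Proposition \ref{resolvent} $m$ times to \eqref{rec}. Suppose
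that the claim holds for some $j$ and all $m\geq j$, and let $m\geq j+1$. Since
$Au_m=u_{m-1}-iwu_m$, \eqref{A} and \eqref{mult} give
\begin{align*}
\|u_m\|_{2\beta(j+1)}
&\leq C_j\big(\|u_{m-1}\|_{2\beta j}+\Lambda\|u_m\|_{2\beta j}\big)\\
&\leq C_m\big(\Lambda^{j+\gamma-\gamma m}+\Lambda^{j+1-\gamma m}\big)\|u_0\|_0 .
\end{align*}
As $\gamma\leq1$, this proves \eqref{ind} by induction on $j$.

Given an integer $N\geq1$, choose $j\geq N/(2\beta)$ and then
$m\geq(N+j)/\gamma$. By \eqref{ind} and Plancherel's theorem,
\begin{equation}\label{final}
\int_{\Rm^{d+2}}(1+|\zeta|)^{2N}\|u_m(\zeta)\|_N^2\,d\zeta
\leq C_N\int_0^\infty e^{-2t}\|f(t)\|_X^2\,dt\leq C_N\|f^0\|_X^2 .
\end{equation}
Let $l\geq0$ be an integer and take $N>l+1+d/2$. By \eqref{final}, (a) and the
Cauchy--Schwarz inequality, $(1+|\zeta|)^l\|u_m(\zeta)\|_{\calC^l(\Sm^d)}$ is
integrable in $\zeta$. Fourier inversion then shows that $g_m$ is of class
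$\calC^l$ in $(t,x,k)$. The same is true of $f=m!\,t^{-m}e^tg_m$ for $t>0$. Since
$l$ is arbitrary, Theorem \ref{main} is proved. \qed

\begin{remark}\label{local}
The argument can be localized in $(t,x)$. Let $U\subset\Rm^{d+2}$ be open, let
$f\in L^2_{\rm loc}(U\times\Sm^d)$, and suppose that the distribution
$S=(\partial_t+k\cdot\nabla_x-\calL)f$ is smooth on $U\times\Sm^d$. For
$\chi\in\calC_c^\infty(U)$, the computation leading to \eqref{rec} gives
\[
(A+iw)\widehat{\chi f}=\widehat h,\qquad
h=\chi S+(\chi+\partial_t\chi+k\cdot\nabla_x\chi)f,
\]
where the hat is the Fourier transform in $(t,x)$. By Proposition
\ref{resolvent}, $f\in H^a_{\rm loc}(U,H^0)$ implies
$f\in H^{a+\gamma}_{\rm loc}(U,H^0)$ for $a\geq0$, so that
$f\in\calC^\infty(U,H^0)$. By \eqref{A} and \eqref{mult},
$f\in\calC^\infty(U,H^\theta)$ implies $f\in\calC^\infty(U,H^{\theta+2\beta})$.
Hence $f\in\calC^\infty(U\times\Sm^d)$.
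\end{remark}

\end{document}
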